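# Recovering the Full Coherence Function of 2D Bose Gases from Noise Correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Density noise after free expansion is used to probe the Berezinskii-Kosterlitz-Thouless (BKT) transition of two-dimensional (2D) Bose gases. Its analysis assumes Gaussian phase fluctuations and a trial form for the first-order correlation function $g_1$. We prove that neither assumption is needed at long expansion times. In the interacting classical-field theory, at any temperature and with vortices and density fluctuations included, the band-averaged noise spectrum converges to that of $|g_1|^2$, with an explicit error bound at finite time. The noise therefore determines the whole function $g_1$. A ratio of two band powers gives the superfluid exponent and identifies the normal phase without a fit. For decoupled bilayers the limit gives exactly the common-mode correlation function, and for tunnel-coupled bilayers it gives an upper bound on it.

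---

Intensity correlations can reveal the coherence of a source whose phase is never measured [1]. For ultracold atoms, the corresponding observable is the density noise of a cloud released from its trap [2]. In low dimensions the expansion converts phase fluctuations into density ripples, which have been used to study elongated gases [3].

In 2D, the central question is how $g_1(r)$ decays. BKT theory predicts $g_1\sim r^{-\eta}$ with $\eta\le 1/4$ in the superfluid, and exponential decay in the normal phase [4]. Imambekov *et al.* [5] expressed the ripple spectrum through a four-point function of the trapped gas. They, and later Singh and Mathey [6], evaluated it for Gaussian phase fluctuations, where it factorizes as

$$
\frac{g_1(\mathbf s)^2\,g_1(\mathbf R)^2}{g_1(\mathbf R-\mathbf s)\,g_1(\mathbf R+\mathbf s)} . \tag{1}
$$

Sunami *et al.* [7] inserted algebraic and exponential forms of $g_1$ into this expression, fitted both to measured noise, and obtained $\eta$ and the crossover point. Equation (1), however, does not account for vortices or density fluctuations. Near and above the transition it is an ansatz.

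For bilayers, Ref. [7] related the noise to the common phase mode through a further approximation, and Rydow *et al.* [8] applied this analysis to tunnel-coupled layers. Murtadho *et al.* [9] reconstructed the common phase of 1D gases by linearizing the continuity equation, which requires irrotational flow and small density fluctuations. To our knowledge, no relation between the noise and $g_1$ has been proved that holds on both sides of the BKT transition.

In this Letter, we prove such a relation. Its limiting form, $g_2\to1+|g_1|^2$, is the Siegert relation of chaotic light [10]. That limit is expected for a source made of many independent patches, and proofs of relaxation to Gaussian statistics under free evolution commonly assume rapidly decaying correlations [11]. A BKT superfluid has no finite correlation length, and $|g_1|^2$ is not even integrable. We replace rapid decay by two exact properties of thermal equilibrium: reflection positivity and the Gaussian correlation inequality.

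We consider $L=1$ or $2$ homogeneous layers with classical fields $\psi_a(\mathbf r)$, distributed with weight $e^{-\mathcal E/k_BT}$, where

$$
\mathcal E=\int d^2r\Big\{\sum_a\Big[\frac{\hbar^2}{2m}\big(|\nabla\psi_a|^2+\tilde g\,{:}|\psi_a|^4{:}\big)-\mu|\psi_a|^2\Big]-J(\psi_1^*\psi_2+\text{c.c.})\Big\}. \tag{2}
$$

The colons denote Wick ordering, and the tunnel coupling $J\ge0$ is absent for $L=1$. This is the standard description of a weakly interacting gas around the BKT transition [12]. For one layer in a finite box, it has been derived rigorously from the quantum gas [13]. The proofs use only the properties (P1)–(P3) stated in the Supplemental material. These are established for single and decoupled layers. For $J>0$, our results apply to any equilibrium state that has them.

The in-situ coherence is described by

$$
G_{ab}(r)=\langle\psi_a^*(\mathbf r)\psi_b(\mathbf 0)\rangle,\qquad G=\sum_aG_{aa},\qquad C=\sum_{a,b}G_{ab}^2 . \tag{3}
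$$

For one layer of density $n$, we have $G=ng_1$ and $C=n^2g_1^2$. As in Refs. [5–7], the gas expands without interactions for a time $t$, and its column density is recorded. We denote the noise spectrum by $S(q,t)$. It is the Fourier transform of $n^2[g_2(r,t)-1]$, without shot noise.

An experiment resolves a finite band of wave numbers. Let $w$ be a smooth nonzero window supported in $[1,2]$, with $0\le w\le1$, and define

$$
N(k,t)=k\int dq\,w(q/k)\,S(q,t),\qquad N_\infty(k)=k\int dq\,w(q/k)\,\hat C(q), \tag{4}
$$

where $\hat C$ is the 2D Fourier transform of $C$. Our main result is the following.

*At every temperature, for $\kappa\equiv\hbar k^2t/m\ge3$ and every $\lambda>0$,*

$$
|N(k,t)-N_\infty(k)|\le e^{-\lambda}\max\{N(k,t),N_\infty(k)\}+2\lambda\,c_w\,G(1/k)\,G(\hbar kt/m), \tag{5}
$$

*where $c_w=19+4\int|w''|$.*

Because $G$ vanishes at large distance in 2D, letting $t\to\infty$ and then $\lambda\to\infty$ gives $N\to N_\infty$ for every band. This fixes $\hat C(q)$ for all $q\neq0$. It therefore fixes $C(r)$, since two candidates could differ only by a polynomial that vanishes at infinity. For one layer $G\ge0$, so the noise determines $G=\sqrt C$ at all distances.

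The difficulty behind Eq. (5) is that $S$ integrates a slowly decaying four-point function over the whole plane. Reflection in a line parallel to $\mathbf q$ shows that, after the Fourier transform along $\mathbf q$, only a strip of width of order $1/q$ contributes. Reflection in a perpendicular line shows that the non-Gaussian part is a superposition of decaying exponentials, with total weight bounded by two-point functions. It largely cancels against the oscillating propagation phase.

The result carries over to the real-space correlation function measured in Ref. [7]. Suppose that $G(r)\le Ar^{-\alpha}$ with $0<\alpha<1/2$. For a superfluid with a pure power law, one may take $\alpha=\eta$. Then, for every smooth $f$ with compact support in $[0,\infty)$,

$$
\int_0^\infty q\,dq\,f(q)\,\big[S(q,t)-\hat C(q)\big]=O\big(t^{-\alpha}\ln^2t\big). \tag{6}
$$

Choosing $f$ to be $J_0(qr)$ times the transfer function of the imaging system shows that, at fixed $r$ and finite resolution,

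$$
g_2(r,t)-1\;\longrightarrow\;|g_1(r)|^2 \tag{7}
$$

for a single layer, with both sides blurred in the same way.

We next turn to the transition. From two bands at a single expansion time, we form

$$
\hat\eta(k,t)=\tfrac12\log_2\frac{N(2k,t)}{N(k,t)} . \tag{8}
$$

In the limit $k\to0$ and $\kappa\to\infty$, for example with $k\propto t^{-1/3}$, we obtain

$$
\hat\eta\to
\begin{cases}
\eta, & C(r)=r^{-2\eta}\times(\text{slowly varying function}),\quad 0<\eta<1,\\[2pt]
1, & \int d^2r\,C(r)<\infty .
\end{cases} \tag{9}
$$

The first case includes the logarithmic corrections expected at the critical point, and the second includes every exponential decay. For the decay laws of BKT theory, $\hat\eta$ thus jumps from at most $1/4$ to $1$ at the transition. No cutoff parameter or comparison of fit residuals enters.

For a bilayer, the common-mode correlation function of Ref. [7] is, up to normalization, $F(r)=\langle\psi_1^*(\mathbf r)\psi_2^*(\mathbf r)\psi_1(\mathbf 0)\psi_2(\mathbf 0)\rangle$. The Gaussian inequality (P3) gives

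$$
F\le G_{11}G_{22}+G_{12}^2\le C/2 . \tag{10}
$$

For identical decoupled layers, $G_{12}=0$ and both inequalities are equalities. The noise then converges to exactly $2F$ in either phase, which justifies its use as a common-mode probe in that setting.

For coupled layers, the noise converges to $G_{11}^2+G_{22}^2+2G_{12}^2$. If this decays exponentially, Eq. (10) rules out common-mode quasi-order. We do not prove the converse. Equation (5) also applies to each layer separately, so layer-resolved images yield $G_{11}$ and $G_{22}$, and the total then yields $G_{12}$.

In conclusion, noise correlations determine the full first-order coherence of a 2D Bose gas, whether or not its fluctuations are Gaussian. This extends the two-model analysis of Ref. [7] to a determination of the entire function, valid across the transition and with a proven rate of convergence.

The result concerns an infinite classical field, and its use requires $\hbar kt/m$ to be small compared with the cloud. The bound is also conservative. For $^{87}$Rb at $t=5.3$ ms and $k=1\,\mu\text{m}^{-1}$, we have $\kappa\approx4$, where Eq. (5) holds but is too weak to give a useful error bar. Sharper estimates at such times, and an extension to strongly interacting quantum gases, remain open.

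---

## Supplemental material

### A. Properties of the equilibrium state

We use three properties of the infinite-volume state.

**(P1) Symmetry and regularity.** The state is invariant under translations, rotations and reflections of the plane, a global phase rotation, and complex conjugation. The two- and four-point functions are continuous at distinct points. The functions $G_{ab}=G_{ba}\ge0$ grow at most logarithmically as $r\to0$ and vanish as $r\to\infty$.

**(P2) Reflection positivity.** Fix a mirror line, and let $\Theta X$ be the complex conjugate of the mirror image of an observable $X$. On observables located on one side, $(X,Y)=\langle\Theta X\,Y\rangle$ is a positive semidefinite inner product. Translation by $u\ge0$ away from the mirror and by $v$ along it acts as $e^{-uH+ivP}$. The operators $H$ and $P$ are self-adjoint, commute, and satisfy $H\ge|P|$.

**(P3) Gaussian inequality.** With $r_{ij}=|\mathbf r_i-\mathbf r_j|$,

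$$
0\le\langle\psi_a^*(\mathbf r_1)\psi_b(\mathbf r_2)\psi_c^*(\mathbf r_3)\psi_d(\mathbf r_4)\rangle\le G_{ab}(r_{12})G_{cd}(r_{34})+G_{ad}(r_{14})G_{cb}(r_{32}). \tag{S1}
$$

For one layer, Eq. (2) defines the two-component $\phi^4_2$ theory, and these are standard facts [14,15]. The decay of $G$ expresses the absence of continuous symmetry breaking [16]. The inequality $H\ge|P|$ is the Osterwalder-Schrader spectral condition, which follows from reflection positivity and Euclidean invariance [14,17].

Property (P3) is the complex form of the inequality $0\le Q(12|34)\le\langle\xi_1\xi_2\rangle\langle\zeta_3\zeta_4\rangle$ of Ref. [18], where $\psi=\xi+i\zeta$ and $Q(12|34)=\langle\xi_1\xi_2\zeta_3\zeta_4\rangle$. Indeed, $O(2)$ symmetry makes the four-point function in Eq. (S1) equal to $4Q(12|34)+4Q(14|23)$, while $\langle\psi_1^*\psi_2\rangle=2\langle\xi_1\xi_2\rangle$.

The three properties pass to independent layers. For $J>0$, the lattice approximation of Eq. (2) is still a reflection-positive ferromagnet of two-component spins, to which the same inequalities apply. We do not repeat the infinite-volume construction for that case, and take (P1)–(P3) as hypotheses on the state.

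### B. Correlations of separated pairs

We say that a function $h$ on $[u_0,\infty)$ has *weight at most $B$* if

$$
h(u)=\int_{E\ge0}e^{-E(u-u_0)}\,\nu(dE)
$$

for a complex measure $\nu$ of total variation at most $B$. Then $|h|\le B$. Since $|E+ip|\ge|p|$, we also have

$$
\Big|\int_{u_0}^\infty e^{-ipu}h(u)\,du\Big|\le\frac{B}{|p|}. \tag{S2}
$$

Here the integral is defined with a factor $e^{-\epsilon u}$, $\epsilon\to0$. The limit is locally uniform in $p\neq0$, and hence continuous. By the spectral theorem, $u\mapsto(X,e^{-uH+ivP}Y)$ has weight at most $\|X\|\|Y\|$ on $[0,\infty)$.

Place the fields $\psi_a$ at distance $x_0/2$ from a mirror parallel to the $y$ axis. For $x\ge x_0$,

$$
G_{ab}(x,y)=(\psi_a,e^{-(x-x_0)H+iyP}\psi_b).
$$

Thus $G$ is the Laplace transform of a positive measure, so it is nonincreasing and log-convex. The function $G^2$ has weight $G(x_0)^2$ on $[x_0,\infty)$. The Cauchy-Schwarz inequality gives $G_{ab}^2\le G_{aa}G_{bb}$ and therefore

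$$
G^2/L\le C\le G^2 . \tag{S3}
$$

The function $C$ has the same representation in the tensor product space, with vector $\sum_a\psi_a\otimes\psi_a$ and generators $H\otimes1+1\otimes H$ and $P\otimes1+1\otimes P$. These generators also obey the spectral condition. Hence $C$ is nonincreasing, and:

**(a)** On $[x_0,\infty)$, the function $x\mapsto C(x,y)$ has weight at most $G(x_0)^2$.

Now let $X=\psi_a^*(\mathbf r_1)\psi_b(\mathbf r_2)$, with the two points at distances $h_1$ and $h_2$ from the mirror. We apply Eq. (S1) to $\langle\Theta X\,X\rangle$. One pairing equals $|\langle X\rangle|^2$, so

$$
\|X-\langle X\rangle\|^2\le G_{aa}(2h_1)\,G_{bb}(2h_2). \tag{S4}
$$

Estimates of this type have long been used to exclude two-particle bound states in $\phi^4$ theories [18,19].

For $\mathbf s=(s,0)$ with $s>0$, and $\mathbf R=(x,y)$, define

$$
\begin{gathered}
A_s(\mathbf R)=\sum_a\psi_a^*(\mathbf R+\mathbf s)\psi_a(\mathbf R),\\
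K_s(\mathbf R)=\langle A_s(\mathbf R)A_s^*(\mathbf 0)\rangle,\qquad M_s=K_s-G(s)^2 .
\end{gathered} \tag{S5}
$$

These correlation functions are real and even in both $x$ and $y$. Property (P3) gives

$$
0\le K_s(\mathbf R)\le G(s)^2+C(R). \tag{S6}
$$

Below we take $y\ne0$, so that all four points are distinct. They can be grouped into two separated pairs in two ways.

**(b)** For $d>0$, the function $x\mapsto M_s(x,y)$ has weight at most $G(d)G(2s+d)$ on $[s+d,\infty)$.

To see this, note that $M_s$ is the covariance of $A_s(\mathbf R)$ and $A_s^*(\mathbf 0)$. At $x=s+d$, put the mirror midway between the two pairs. By Eq. (S4), each centered observable has norm at most

$$
\sum_a\big[G_{aa}(d)G_{aa}(2s+d)\big]^{1/2}\le\big[G(d)G(2s+d)\big]^{1/2}.
$$

Increasing $x$ translates one pair away from the mirror, which proves (b).

**(c)** For $s_*>x\ge0$, the function $s\mapsto K_s(\mathbf R)-C(R)$ has weight at most $G(s_*-x)G(s_*+x)$ on $[s_*,\infty)$.

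Here we exchange partners and write

$$
K_s(\mathbf R)-C(R)=\sum_{a,b}\big\langle\psi_a^*(\mathbf R+\mathbf s)\psi_b(\mathbf s)\,;\,\psi_b^*(\mathbf 0)\psi_a(\mathbf R)\big\rangle, \tag{S7}
$$

where $\langle X;Y\rangle=\langle XY\rangle-\langle X\rangle\langle Y\rangle$. The two pairs occupy the intervals $[s,s+x]$ and $[0,x]$ along the $x$ axis, and increasing $s$ translates the first pair rigidly. At $s=s_*$, put the mirror midway between them. By Eq. (S4), the total weight is at most

$$
\Big(\sum_a\big[G_{aa}(s_*-x)G_{aa}(s_*+x)\big]^{1/2}\Big)^2 ,
$$

and the Cauchy-Schwarz inequality gives (c).

### C. Noise spectrum of the expanded gas

The layers start in orthogonal vertical orbitals, which stay orthogonal under free evolution. The column density is therefore $\sum_a|\psi_a(\mathbf r,t)|^2$.

Set $\ell^2=\hbar t/m$, choose $\mathbf q=(q,0)$ with $q>0$, and let $\mathbf s=\ell^2\mathbf q$. Free propagation multiplies each Fourier mode $\mathbf p$ by $e^{-i\ell^2p^2/2}$. The Fourier component of the density is then [5]

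$$
n_{\mathbf q}(t)=\int d^2X\,e^{-i\mathbf q\cdot(\mathbf X+\mathbf s/2)}A_s(\mathbf X). \tag{S8}
$$

To define the spectrum, multiply the initial fields by $\chi=e^{-r^2/2\Lambda^2}$, divide the variance of $n_{\mathbf q}$ by the area $\int\chi^4$, and let $\Lambda\to\infty$. The Gaussian integral over the center of the four points gives

$$
S(q,t)=\lim_{\Lambda\to\infty}\int d^2R\;e^{-iqx}\,e^{-(R^2+s^2)/2\Lambda^2}M_s(\mathbf R). \tag{S9}
$$

We now show that this limit exists and is dominated by small $|y|$. For $p\ne0$, define

$$
m_s(p,y)=\int dx\,e^{-ipx}M_s(x,y),\qquad m_\infty(p,y)=\int dx\,e^{-ipx}C(x,y).
$$

By (a), (b), and Eqs. (S2) and (S6), both functions are continuous in $p$. They are bounded uniformly in $y$, locally uniformly in $p\neq0$.

Take the $x$ axis as the mirror, and place $A_s-G(s)$ at height $y/2>0$. For $y'\ge0$, property (P2) gives

$$
M_s(x,y+y')=\int e^{-Ey'+ipx}\,\sigma(dE,dp),
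$$

where $\sigma$ is a finite positive measure supported in $E\ge|p|$. Away from $p=0$, the $p$-marginal of $e^{-Ey'}\sigma$ has the continuous density $m_s(p,y+y')/2\pi$. Consequently,

$$
0\le m_s(p,y+y')\le e^{-|p|y'}\,m_s(p,y). \tag{S10}
$$

The tensor product representation gives the same inequality for $m_\infty$.

For $p\neq0$, the distributional Fourier transform of $M_s$ therefore equals the continuous function $\int dy\,e^{-ip'y}m_s(p,y)$. Equation (S9) is its Gaussian average around $(p,p')=(q,0)$, so the limit exists. We obtain

$$
S(q,t)=\int dy\,m_s(q,y),\qquad \hat C(q)=\int dy\,m_\infty(q,y). \tag{S11}
$$

Integrating Eq. (S10) gives, for every $Y>0$,

$$
0\le\int_{|y|>Y}dy\,m_s(q,y)\le e^{-qY}S(q,t),\qquad S(q,t)\le\frac2q\sup_y m_s(q,y). \tag{S12}
$$

The same bounds hold for $m_\infty$ and $\hat C$.

### D. Error bound at finite expansion time

Let $d=1/k$ and $s_1=\ell^2k$, so that the condition $\kappa\ge3$ reads $s_1\ge3d$. Write $b=G(d)G(s_1)$ and $V=\int|w''|$. Since $w'$ vanishes at both ends of $[1,2]$, we have $\int|w'|\le V/2$.

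The non-Gaussian part of the four-point function is $\Delta_s=K_s-G(s)^2-C$. At fixed $y\ne0$, we estimate

$$
I(y)=\int dq\,w(q/k)\int_0^\infty dx\,e^{-iqx}\,\Delta_{s}(x,y),\qquad s=\ell^2q\in[s_1,2s_1], \tag{S13}
$$

by splitting the domain into three regions.

*Outer region, $x>s+d$.* We write $\Delta_s=M_s-C$. By (a) and (b), its weight as a function of $x$ is at most $G(d)G(2s+d)+G(s+d)^2\le2b$. By Eq. (S2), this region contributes at most

$$
\int_k^{2k}\frac{2b\,dq}{q}=2b\ln2 .
$$

*Diagonal region, $|x-s|\le d$.* Equation (S6), monotonicity and log-convexity give

$$
|\Delta_s|\le G(s)^2+C(R)\le2G(s_1-d)^2\le2G(d)G(2s_1-3d)\le2b .
$$

The region has area $2dk=2$ in the $(q,x)$ plane, so it contributes at most $4b$.

*Inner region, $0<x<s-d$.* We integrate over $q$ first. At fixed $x$, the variable $u=q/k=s/s_1$ runs from $u_*=\max\{1,(x+d)/s_1\}$ to $2$. We write $\Delta_s=(K_s-C)-G(s)^2$. By (c), its weight as a function of $s\ge s_*=s_1u_*$ is at most

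$$
G(s_*-x)G(s_*+x)+G(s_*)^2\le2b .
$$

The $q$ integral is thus bounded by $2b\,T(x)$, where

$$
T(x)=k\sup_{E\ge0}\Big|\int_{u_*}^2du\,w(u)\,e^{-z(u-u_*)}\Big|,\qquad z=Es_1+ikx . \tag{S14}
$$

Note that $\operatorname{Re}z\ge0$ and $|z|\ge kx$.

For $x\le s_1-d$ we have $u_*=1$, and two integrations by parts produce no boundary terms. Hence $T(x)\le k\min\{1,V/(kx)^2\}$, whose integral over $x$ is at most $2\sqrt V$.

For $s_1-d<x<2s_1-d$, one integration by parts gives

$$
T(x)\le\frac1x\Big(w(u_*)+\int_{u_*}^2|w'|\Big)\le\frac V{2x}.
$$

Its integral over this range is at most $(V/2)\ln(5/2)<V/2$. The inner region therefore contributes at most $b(4\sqrt V+V)\le b(4+2V)$.

Adding the three regions gives $|I(y)|\le b(8+2\ln2+2V)$. Since $\Delta_s$ is real and even in $x$,

$$
\Big|\int dq\,w(q/k)\,\big[m_{\ell^2q}(q,y)-m_\infty(q,y)\big]\Big|\le2|I(y)|\le c_w\,b . \tag{S15}
$$

We multiply by $k$ and integrate over $|y|<\lambda/k$. The resulting truncated versions of $N$ and $N_\infty$ differ by at most $2\lambda c_wb$. By Eq. (S12) and $q\ge k$, the omitted parts lie in $[0,e^{-\lambda}N]$ and $[0,e^{-\lambda}N_\infty]$, respectively. This proves Eq. (5).

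Using $\max\{N,N_\infty\}\le N_\infty+|N-N_\infty|$, we can also write the result as

$$
|N-N_\infty|\le\frac{e^{-\lambda}N_\infty+2\lambda c_wb}{1-e^{-\lambda}} . \tag{S16}
$$

### E. Real-space correlation function

Assume $G(r)\le Ar^{-\alpha}$ with $0<\alpha<1/2$. We work in fixed length units and let $\ell\to\infty$. Implied constants depend only on $A$, $\alpha$ and $f$.

We first treat $q\le3/\ell$, for which $s\le9/q$. For $0<x<s$, Eq. (S6) gives $|M_s|\le2A^2x^{-2\alpha}$. For $x>s$, (b) gives $|M_s|\le A^2(x-s)^{-2\alpha}$. We use these bounds up to $x=s+1/q$, and (b) with Eq. (S2) beyond that point. This yields $\sup_ym_s(q,y)=O(q^{2\alpha-1})$, and Eq. (S12) gives

$$
S(q,t)=O(q^{2\alpha-2}).
$$

The same argument with (a) gives $\hat C(q)=O(q^{2\alpha-2})$ for all $q$. Wave numbers below $3/\ell$ therefore contribute $O(\ell^{-2\alpha})$ to Eq. (6).

Next choose a smooth partition of unity $\sum_{j\in\mathbb Z}\varphi(q/k_j)=1$, with $\varphi\ge0$ supported in $[1,2]$ and $k_j=2^{j/2}\sqrt3/\ell$. The terms with $j<0$ lie in the range just treated. Only $O(\ln\ell)$ terms with $j\ge0$ meet the support of $f$, and each has $\kappa\ge3$.

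In each such term, the window is $u\,f(k_ju)\varphi(u)$. Writing $f=(f+\|f\|_\infty)-\|f\|_\infty$ expresses it as a combination of two admissible windows. Their coefficients and constants $c_w$ are bounded uniformly in $j$ and $\ell$. In every such band,

$$
b\le A^2k_j^{\alpha}(\ell^2k_j)^{-\alpha}=A^2\ell^{-2\alpha},\qquad N_\infty(k_j)=O(1).
$$

Equation (S16) with $\lambda=\ln\ell^2$ bounds each term by $O(\ell^{-2\alpha}\ln\ell)$. Summing over $j$ and using $\ell^2\propto t$ proves Eq. (6).

### F. Superfluid exponent and the normal phase

The limiting band power can be written as

$$
N_\infty(k)=\int d^2\rho\;W(\rho)\,C(\rho/k),\qquad W(\rho)=\int du\,w(u)J_0(u\rho). \tag{S17}
$$

The kernel $W$ decays faster than any power, because it is the 2D Fourier transform of a smooth function supported in an annulus.

Suppose first that $C(r)$ equals $r^{-2\eta}$ times a slowly varying function, with $0<\eta<1$. Potter's bound [20] states that, for each $\epsilon>0$,

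$$
\frac{C(\rho r)}{C(r)}\le2\max\{\rho^{-2\eta+\epsilon},\rho^{-2\eta-\epsilon}\}
$$

once $r$ and $\rho r$ exceed some $r_0$. The region $\rho<kr_0$ contributes $O(k^2)=o(C(1/k))$ to Eq. (S17). Dominated convergence in the remaining region gives, as $k\to0$,

$$
\frac{N_\infty(k)}{C(1/k)}\to\int d^2\rho\,W(\rho)\,\rho^{-2\eta}=\frac{\pi\,2^{2-2\eta}\,\Gamma(1-\eta)}{\Gamma(\eta)}\int du\,w(u)\,u^{2\eta-2}>0 . \tag{S18}
$$

Hence $N_\infty(2k)/N_\infty(k)\to2^{2\eta}$.

By Eq. (S3) and Potter's bound,

$$
b\le L\,\big[C(1/k)\,C(\kappa/k)\big]^{1/2}\le\sqrt2\,L\,C(1/k)\,\kappa^{-\eta+\epsilon/2}.
$$

Equation (S16) with $\lambda=\ln\kappa$ then gives $N/N_\infty=1+O(\kappa^{-\eta+\epsilon})$, uniformly for small $k$. The same holds for the band $2k$, which proves the first line of Eq. (9).

Suppose instead that $C$ is integrable. Equation (S17) gives

$$
\frac{N_\infty(k)}{k^2}\to W(0)\int d^2r\,C(r)>0 ,
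$$

so $N_\infty(2k)/N_\infty(k)\to4$. Since $C$ is also nonincreasing, $r^2C(r)\to0$, and therefore $b\le L\,C(1/k)=o(k^2)$. Letting $k\to0$ and then $\lambda\to\infty$ in Eq. (S16) gives $N/N_\infty\to1$, uniformly in $\kappa\ge3$. This proves the second line of Eq. (9).
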